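# Quantifier alternation in Young's lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young's lattice is the set of Young diagrams ordered by inclusion. Wires proved that its $\Sigma_4$-theory with one constant is undecidable, and conjectured that its existential theory with all constants is undecidable too. We refute this conjecture and locate the border of decidability. With or without constants, the $\Sigma_1$-theory is NP-complete, the $\Sigma_2$-theory is $\Sigma_2^p$-complete, and the $\Sigma_3$-theory is undecidable. With union and intersection in the signature, undecidability starts at $\Sigma_2$. The same borders hold for plane partitions and in all higher dimensions.

## 1 Introduction

Integer partitions, ordered by inclusion of their diagrams, form Young's lattice. This order describes the branching of representations of the symmetric groups and is the basic example of a differential poset [Sta88]. It is also the embeddability order of finite equivalence relations.

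This paper asks how many quantifier alternations are needed to make its first-order theory undecidable. For the embeddability order of words, the answer is known. Without constants, the $\Sigma_1$-theory is decidable [Kus06] and the $\Sigma_2$-theory is not [KS15, HSZ17]. With constants, the $\Sigma_1$-theory is already undecidable [HSZ17]. Over at least three letters, $\Sigma_n$-formulas with constants define exactly the relations in level $\Sigma_n^0$ of the arithmetical hierarchy [BGTZ22].

Much less is known for Young's lattice. Wires [Wir22] showed that, with one constant, every arithmetical relation is definable and the $\Sigma_4$-theory is undecidable. In Section 5 of that paper, he conjectured that the $\Sigma_1$-theory is NP-complete without constants but undecidable with constants. He also raised the question for the $\Sigma_2$-theory.

We settle all levels below $\Sigma_4$:

1. The $\Sigma_1$-theory is NP-complete, and remains so with constants, the cover relation, union and intersection (Theorem 3). This confirms the first conjecture and refutes the second [Wir22, Conjecture 5.3].
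2. The $\Sigma_2$-theory of the order is $\Sigma_2^p$-complete, with or without constants (Theorem 5).
3. The $\Sigma_2$-theory with union and intersection is undecidable, even without constants (Theorem 9).
4. The $\Sigma_3$-theory of the order is undecidable, even without constants. More precisely, for $n\ge1$, the $\Sigma_{n+2}$-formulas with constants define exactly the $\Sigma_n^0$-relations (Theorem 10). This sharpens both theorems of Wires quoted above.

The first result rests on deleting rows and columns. An atomic statement is determined by a few witnessing cells, so it suffices to keep the rows and columns that meet these cells or a constant.

For the second result, we show that such a deletion can be undone by an order embedding of Young's lattice into itself. Universal statements therefore survive the deletion.

This embedding need not respect union and intersection, and our third result exploits the difference. With these operations, a $\Sigma_2$-formula can force a set of cells to be a lattice path. Four such paths, communicating in their common cells, simulate a two-counter machine.

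For the fourth result, we store a computation in the row lengths of finitely many diagrams and check it with a $\Pi_2$-formula. We access row lengths through rectangles and make use of staircases, two devices from [Wir22]. The statement itself is modelled on that of [BGTZ22].

Thus Young's lattice needs two more quantifier blocks than the subword order with constants to reach each level of the arithmetical hierarchy. Our complexity and undecidability results hold in every fixed dimension $d\ge2$.

## 2 Preliminaries

Let $\mathbb N=\{0,1,\dots\}$ and $[K]=\{0,\dots,K-1\}$. Fix $d\ge2$. A *cell* is an element of $\mathbb N^d$, and cells are ordered componentwise. We write ${\downarrow}A$ for the downward closure of a set $A$ of cells.

A *diagram* is a finite downward closed set of cells, and $Y_d$ is the set of all diagrams. We write $x\lessdot y$ if $y$ *covers* $x$, that is, if $x\subseteq y$ and $|y\setminus x|=1$.

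Young's lattice is $Y=Y_2$. For $x\in Y$, let $x(i)=|\{j\mid (i,j)\in x\}|$ be the length of row $i$. This identifies $Y$ with the non-increasing sequences of natural numbers that are eventually zero. *Conjugation* exchanges the two coordinates and is an automorphism of $Y$.

We study the following structures, omitting the index when $d=2$:

- the order $\mathcal P_d=(Y_d,\subseteq)$;
- its expansion $\mathcal P_d^c$ by a constant for every diagram;
- the lattice $\mathcal L_d=(Y_d,\subseteq,\cup,\cap)$.

In a formula, a constant is written as the list of its cells.

A $\Sigma_n$-formula consists of $n$ alternating, possibly empty, blocks of quantifiers, the first one existential, followed by a quantifier-free formula. The $\Pi_n$-formulas are defined dually. We use the same names for formulas that can be brought into these forms by the prenex rules. For example, $x\lessdot y$ is expressed by a $\Pi_1$-formula over $\mathcal P_d$. The *$\Sigma_n$-theory* of a structure is the set of its true $\Sigma_n$-sentences. We write $\Sigma_2^p=\mathrm{NP}^{\mathrm{NP}}$, and $\Sigma_n^0$ for the levels of the arithmetical hierarchy.

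Let $\mathrm{frame}(w_1,\dots,w_d)$ be the $\Sigma_2$-formula
$$\exists z,o\colon\ (\forall y\colon z\subseteq y)\ \land\ z\lessdot o\ \land\ \bigwedge_k o\lessdot w_k\ \land\ \bigwedge_{k\ne l}w_k\ne w_l .$$
It says that $w_1,\dots,w_d$ enumerate the $d$ diagrams with two cells.

**Lemma 1.** *For $n\ge2$, the $\Sigma_n$-theories of $\mathcal P$ and $\mathcal L$ many-one reduce to those of $\mathcal P_d$ and $\mathcal L_d$, respectively.*

*Proof.* Suppose $\mathrm{frame}(\bar w)$ holds. The diagrams containing none of $w_3,\dots,w_d$ are exactly those inside one particular coordinate plane. They form a sublattice isomorphic to $Y$. Given a sentence $\varphi$, let $\varphi'$ be its relativisation to this quantifier-free condition. Then $\exists\bar w\colon \mathrm{frame}(\bar w)\land\varphi'$ is the required $\Sigma_n$-sentence. ∎

We use two classical facts about deterministic two-counter machines [Min67, HU79]. Without input and with initially empty counters, their halting problem is $\Sigma_1^0$-complete. With a one-way input tape and an end marker, every recursively enumerable language is the halting set of such a machine. We may assume that a machine decrements only positive counters and empties both counters before halting.

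## 3 The $\Sigma_1$-theory with constants

In this section, we show that true existential sentences have witnesses of polynomial size.

Let $\alpha\colon\mathbb N\to\mathbb N$ be strictly increasing. Applied coordinatewise, $\alpha$ is an order embedding of $\mathbb N^d$ into itself. For a diagram $x$, set
$$x^\alpha=\{c\in\mathbb N^d\mid\alpha(c)\in x\}.$$
This is again a diagram, and $x\mapsto x^\alpha$ preserves unions and intersections. For $d=2$, this map deletes all rows and columns whose index is not a value of $\alpha$.

**Lemma 2.** *Let $K\in\mathbb N$, let $X\subseteq Y_d$ be finite, and let $W$ be a finite set of cells. There is a strictly increasing $\alpha$ such that*

1. *$\pi^\alpha=\pi$ for every diagram $\pi\subseteq[K]^d$;*
2. *$x^\alpha\subseteq[K+d|W|]^d$ for every $x\in X$;*
3. *$|(x\setminus y)\cap W|\le|x^\alpha\setminus y^\alpha|\le|x\setminus y|$ for all diagrams $x,y$.*

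*Proof.* Let $I$ consist of $[K]$ and all coordinates of cells in $W$. Choose $M$ such that $I\subseteq[M]$ and $x\subseteq[M]^d$ for all $x\in X$. Let $\alpha$ enumerate $I\cup\{M,M+1,\dots\}$ in increasing order.

The map $\alpha$ fixes the numbers below $K$ and maps no other number below $K$. This gives (1). If $i\ge|I|$, then $\alpha(i)\ge M$. Since $|I|\le K+d|W|$, this gives (2). Finally, $\alpha$ maps $x^\alpha\setminus y^\alpha$ bijectively onto $(x\setminus y)\cap\alpha(\mathbb N^d)$, and $W\subseteq\alpha(\mathbb N^d)$. This gives (3). ∎

**Theorem 3.** *The $\Sigma_1$-theory of $(Y_d,\subseteq,\lessdot,\cup,\cap,(\pi)_{\pi\in Y_d})$ is in NP. The $\Sigma_1$-theory of $\mathcal P_d$ is NP-hard.*

*Proof.* Let $\exists\bar x\,\psi$ be a true sentence of length $m$, with $\psi$ quantifier-free. Its constants lie in $[m]^d$. Fix witnesses $\bar x$, and identify each term with its value.

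For every ordered pair $s,t$ of terms in $\psi$, put $\min(2,|s\setminus t|)$ cells of $s\setminus t$ into a set $W$. Then $|W|\le2m^2$. Apply Lemma 2 with $K=m$ and with $X$ the set of witnesses.

The map $x\mapsto x^\alpha$ fixes the constants and preserves both operations. Under the assignment $\bar x^\alpha$, a term $s$ therefore has value $s^\alpha$. By Lemma 2(3),
$$\min(2,|s^\alpha\setminus t^\alpha|)=\min(2,|s\setminus t|)$$
for all terms $s,t$ in $\psi$. These numbers determine the truth of $s=t$, $s\subseteq t$ and $s\lessdot t$. Hence $\bar x^\alpha$ satisfies $\psi$.

The new witnesses lie in $[m+2dm^2]^d$, so they can be guessed and checked in polynomial time.

For hardness, take a propositional formula, replace each variable $p_i$ by $x_i\subseteq x_i'$, and quantify existentially. The truth values of these atoms can be chosen independently. The resulting sentence thus holds exactly if the formula is satisfiable. ∎

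## 4 The $\Sigma_2$-theory with constants

We next extend the bound on witnesses to $\Sigma_2$-sentences over the order. The following lemma lets us transfer counterexamples from the compressed witnesses back to the original ones.

**Lemma 4.** *Let $X\subseteq Y_d$ be finite and $\alpha$ strictly increasing. Suppose that $x^\alpha\subseteq z^\alpha$ implies $x\subseteq z$ for all $x,z\in X$. Then there is an order embedding $\eta\colon Y_d\to Y_d$ with $\eta(z^\alpha)=z$ for all $z\in X$.*

*Proof.* Define
$$\eta(y)={\downarrow}\alpha(y)\ \cup\ \bigcup\{x\in X\mid x^\alpha\subseteq y\}.$$
This is a diagram, and $\eta$ is monotone. Since $\alpha$ is an order embedding on cells, $({\downarrow}\alpha(y))^\alpha=y$. Every other member $x$ of the union satisfies $x^\alpha\subseteq y$. Thus $\eta(y)^\alpha=y$, and so $\eta(y)\subseteq\eta(y')$ implies $y\subseteq y'$.

Now let $z\in X$. The union defining $\eta(z^\alpha)$ has $z$ among its members. All its members from $X$ are contained in $z$ by the hypothesis. Also ${\downarrow}\alpha(z^\alpha)\subseteq z$. Hence $\eta(z^\alpha)=z$. ∎

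**Theorem 5.** *The $\Sigma_2$-theories of $\mathcal P_d$ and $\mathcal P_d^c$ are $\Sigma_2^p$-complete.*

*Proof.* Let $\exists\bar x\,\forall\bar y\,\psi(\bar x,\bar y)$ be a true sentence of length $m$ over $\mathcal P_d^c$, with $\psi$ quantifier-free. Fix witnesses $\bar x$. Let $X$ consist of these witnesses and the constants of $\psi$.

For all $x,z\in X$ with $x\not\subseteq z$, put one cell of $x\setminus z$ into $W$. Then $|W|\le m^2$. Lemma 2, applied with $K=m$, yields a map $\alpha$ that satisfies the hypothesis of Lemma 4.

The resulting embedding $\eta$ maps $\bar x^\alpha$ to $\bar x$. It fixes every constant $\pi$ of $\psi$, because $\pi=\pi^\alpha$. Consequently, for every tuple $\bar y$,
$$\psi(\bar x^\alpha,\bar y)\iff\psi(\bar x,\eta(\bar y)).$$
The right-hand side always holds. Hence $\bar x^\alpha$ is a tuple of witnesses inside $[m+dm^2]^d$.

To decide a sentence, guess witnesses inside this box and substitute them as constants. What remains is a $\Pi_1$-sentence of polynomial length, which an NP oracle decides by Theorem 3.

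For hardness, apply the replacement $p_i\mapsto(x_i\subseteq x_i')$ to quantified Boolean formulas with prefix $\exists^*\forall^*$. Both $x_i$ and $x_i'$ receive the quantifier of $p_i$. ∎

## 5 The $\Sigma_2$-theory with union and intersection

We now show that Theorem 5 fails for the lattice signature. By Lemma 1, it suffices to treat $d=2$. Section 5.1 collects some definable properties of sets of cells, Section 5.2 defines lattice paths, and Section 5.3 uses these paths to encode computations.

We allow the constant $\emptyset$. It can be removed from a $\Sigma_2$-sentence by existentially quantifying a diagram $z$ with $\forall y\colon z\subseteq y$.

### 5.1 Regions

A *region* is a finite set $S$ of cells that is convex: if $a\le b\le c$ and $a,c\in S$, then $b\in S$. Every finite antichain is a region. The difference of two diagrams is a region. Conversely, a region $S$ is the difference of the diagrams ${\downarrow}S$ and $({\downarrow}S)\setminus S$. We can therefore quantify over regions by quantifying over pairs of diagrams.

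A *set term* is built from diagram variables using $\cup$, $\cap$ and $\setminus$. By passing to disjunctive normal form, its emptiness becomes a conjunction of conditions
$$x_1\cap\dots\cap x_r\subseteq\emptyset\cup y_1\cup\dots\cup y_s\qquad(r\ge1,\ s\ge0).$$
Hence inclusions and equations between set terms are quantifier-free. For set terms $A$ and $B$, we also have the following.

- "$A$ is a region" is $\Sigma_1$.
- The $\Sigma_1$-formula $\mathrm{sep}(A,B)=\exists y\,(B\subseteq y\land A\cap y=\emptyset)$ says that there are no $a\in A$ and $b\in B$ with $a\le b$.
- We call $A$ and $B$ *unrelated* if no cell of $A$ is comparable with a cell of $B$. This is the $\Sigma_1$-property $\mathrm{sep}(A,B)\land\mathrm{sep}(B,A)$.
- The $\Pi_1$-formula $\forall y\,(A\subseteq y\lor A\cap y=\emptyset)$ says that $|A|\le1$. Indeed, of two distinct cells, one lies outside the downward closure of the other.

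### 5.2 Ribbons

The *content* of a cell $(i,j)$ is $j-i$, and its *rank* is $i+j$. These two numbers determine the cell. Cells are *neighbours* if they differ by a unit vector. The contents of incomparable cells differ by at least two.

A *ribbon* is a sequence of cells $c_0,\dots,c_N$, with $N\ge0$, whose differences $c_{t+1}-c_t$ satisfy two conditions:

- they all belong to $\{(0,1),(-1,0)\}$, or they all belong to $\{(1,0),(0,-1)\}$;
- no three consecutive differences are equal.

Thus the content increases by one in every step or decreases by one in every step. We call this the *direction* of the ribbon.

Two cells $c_s,c_t$ of a ribbon are comparable exactly if all steps between them are equal. In that case $|s-t|\le2$, and the cells lying between them in the order are the ribbon cells with intermediate indices.

The *colouring* of a ribbon is the tuple $(S_k)_{k\in\mathbb Z/8\mathbb Z}$ with $S_k=\{c_t\mid t\equiv k\pmod 8\}$. Each $S_k$ is an antichain and hence a region.

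To characterise colourings, let $(S_k)_{k\in\mathbb Z/8\mathbb Z}$ and $B$ be arbitrary regions, and put $S=\bigcup_kS_k$. A cell in $S_k$ has *colour* $k$. Call $A\subseteq S$ a *prefix* if, for all $k$, the set $A\cap S_k$ is a region and $A\cap S_{k+1}$ is unrelated to $S_k\setminus A$. Consider these conditions:

- **(R1)** The sets $S_k$ are pairwise disjoint. The set $S$ and all sets $S_k\cup S_{k+1}$ are regions.
- **(R2)** The sets $S_k$ and $S_l$ are unrelated whenever $l-k\in\{3,4,5\}$ modulo $8$.
- **(R3)** If $A\subseteq A'$ are prefixes and $A'\setminus A\subseteq S_k$ for some $k$, then $|A'\setminus A|\le1$.
- **(R4)** We have $\emptyset\ne B\subseteq S_0$, and every nonempty prefix contains $B$.

Conditions (R1) and (R2) are $\Sigma_1$. A prefix is given by eight regions, and being a prefix is a $\Sigma_1$-property of them. Prefixes occur only in the hypotheses of (R3) and (R4), so these conditions are $\Pi_1$. The conjunction of all four is therefore $\Sigma_2$.

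We first lift the colours to integers.

**Lemma 6.** *If (R1) and (R2) hold, there is a map $h\colon S\to\mathbb Z$ such that $h(c)\equiv k\pmod 8$ for $c\in S_k$, and $|h(b)-h(c)|\le2$ for comparable $b,c\in S$.*

*Proof.* For comparable cells $b\in S_k$ and $c\in S_l$, condition (R2) gives a unique $\delta(b,c)\in\{-2,\dots,2\}$ congruent to $l-k$ modulo $8$. If $a,b,c\in S$ are pairwise comparable, then
$$\delta(a,b)+\delta(b,c)=\delta(a,c),\tag{1}$$
because the two sides are congruent modulo $8$ and differ by at most $6$.

Let $D_r$ be the set of cells in $S$ of content $r$. Each set $D_{r-1}\cup D_r$ is a chain. We define $h$ on the nonempty sets $D_r$ in increasing order of $r$, ensuring that
$$h(c)-h(b)=\delta(b,c)\qquad\text{for }b,c\in D_{r-1}\cup D_r.\tag{2}$$
If $D_{r-1}\ne\emptyset$, choose $a\in D_{r-1}$. Otherwise, choose $a\in D_r$ and let $h(a)$ be any integer representing its colour. Set $h(c)=h(a)+\delta(a,c)$ for $c\in D_r$. By induction, this equation also holds for $c\in D_{r-1}$. Now (2) follows from (1).

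Finally, let $b\le c$ be arbitrary cells of $S$. By convexity, $S$ contains an increasing chain from $b$ to $c$ in which successive cells are neighbours. Equation (2) applies to each of its steps. Summing with the help of (1) gives $h(c)-h(b)=\delta(b,c)$. ∎

**Proposition 7.** *Conditions (R1)–(R4) hold if and only if $(S_k)_k$ is the colouring of a ribbon $c_0,\dots,c_N$ and $B=\{c_0\}$.*

*Proof.* First consider the colouring of a ribbon. Our description of its comparable cells gives (R1) and (R2). It also shows that $c_s\in S_{k+1}$ and $c_t\in S_k$ are comparable exactly if $s=t+1$. Hence the prefixes are precisely the sets $\{c_t\mid t<n\}$. This gives (R3) and (R4).

Conversely, assume (R1)–(R4), and take $h$ from Lemma 6. Comparable cells of equal colour have the same value under $h$. If $b\in S_k$ and $c\in S_{k+1}$ are comparable, then $h(c)=h(b)+1$. Since each $S_k$ is convex, these two facts show that
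$$A_n=\{c\in S\mid h(c)<n\}$$
is a prefix for every $n\in\mathbb Z$. All cells of $A_{n+1}\setminus A_n$ have the same colour, so (R3) implies that $h$ is injective. In particular, every $S_k$ is an antichain.

*The cells form a sequence.* Choose $c_0\in B$. After shifting $h$ by a multiple of $8$, we have $h(c_0)=0$. Let $c_0,\dots,c_N$ be the longest sequence in $S$ such that $h(c_t)=t$ and successive cells are comparable.

Suppose $c\in S_{k+1}$ is comparable with some $c_t\in S_k$. Then $h(c)=t+1$, so maximality and injectivity give $t<N$ and $c=c_{t+1}$. It follows that $S\setminus\{c_0,\dots,c_N\}$ is a prefix. It misses $c_0$, so it is empty by (R4). Applying (R4) to $A_1=\{c_0\}$ yields $B=\{c_0\}$.

*Successive cells are neighbours.* By (R1), a cell strictly between $c_t$ and $c_{t+1}$ would share its colour with one of them. This is impossible, since the colour classes are antichains.

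*The content is monotone.* Otherwise, some $c_{t-1}$ and $c_{t+1}$ have equal content. Being distinct neighbours of $c_t$, they are the least and the greatest cell of a $2\times2$ square containing $c_t$. The fourth cell $c$ of this square belongs to $S$ by convexity. It is comparable with both $c_{t-1}$ and $c_{t+1}$, so $h(c)\in\{t-1,t,t+1\}$. This contradicts injectivity.

Finally, three equal consecutive differences would make some $c_t$ and $c_{t+3}$ comparable, contrary to (R2). Thus $c_0,\dots,c_N$ is a ribbon with the given colouring. ∎

### 5.3 Encoding computations

A step of a ribbon has sign $+$ if it increases the rank, and sign $-$ otherwise. We group steps into blocks of eight, using the words
$$w_1={+}{+}{-}{+}{+}{-}{+}{-},\qquad w_0={+}{-}{+}{-}{+}{-}{+}{-},\qquad w_{-1}={+}{-}{-}{+}{-}{-}{+}{-}.$$
Their letters are numbered $0,\dots,7$. A block with signs $w_e$ changes the rank by $2e$. No concatenation of these words contains three equal signs in a row.

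Fix a finite set $\Lambda$ of labels, a relation $\to$ on $\Lambda$, and a map $v\colon\Lambda\to\{-1,0,1\}$. A *track* is a ribbon $c_0,\dots,c_N$ together with labels
$$\lambda_0\to\lambda_1\to\dots\to\lambda_{\lfloor N/8\rfloor}$$
such that, for $0\le k<8$ and $8t+k<N$, the step leaving $c_{8t+k}$ has as its sign letter $k$ of $w_{v(\lambda_t)}$. We represent the track by its colouring, the set $B=\{c_0\}$, and the regions $S_{k,\lambda}=\{c_{8t+k}\mid\lambda_t=\lambda\}$.

**Lemma 8.** *From $(\Lambda,\to,v)$, one can compute a $\Sigma_2$-formula defining the representations of tracks.*

*Proof.* Take (R1)–(R4), and require that $S_k$ is the disjoint union of the regions $S_{k,\lambda}$. Add the following $\Sigma_1$-conditions.

- For $k\ne7$ and $\lambda\ne\mu$, the sets $S_{k,\lambda}$ and $S_{k+1,\mu}$ are unrelated.
- If $\lambda\not\to\mu$, then $S_{7,\lambda}$ and $S_{0,\mu}$ are unrelated.
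- If letter $k$ of $w_{v(\lambda)}$ is $+$, then $\mathrm{sep}(S_{k+1},S_{k,\lambda})$. If it is $-$, then $\mathrm{sep}(S_{k,\lambda},S_{k+1})$.

In a ribbon, the comparable pairs in $S_k\times S_{k+1}$ are exactly the pairs $(c_t,c_{t+1})$ with $t\equiv k\pmod 8$. The three conditions therefore say that labels are constant on blocks, that successive labels respect $\to$, and that all steps have the prescribed signs. ∎

The *position* of a track at time $t$ is $v(\lambda_0)+\dots+v(\lambda_{t-1})$. From $c_0$ to $c_{8t}$, the rank changes by twice this position, and the content changes by $8t$ or $-8t$ according to the direction. For two tracks with the same first cell and direction, it follows that
$$c_{8t}=c'_{8t'}\iff t=t'\text{ and the two positions at time }t\text{ agree}.\tag{3}$$

**Theorem 9.** *The $\Sigma_2$-theory of $\mathcal L_d$ is $\Sigma_1^0$-complete.*

*Proof.* The theory is recursively enumerable: enumerate witnesses and check the remaining universal sentence using Theorem 3. For hardness, we may assume $d=2$.

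*Step 1: pebble automata.* Consider finite automata that move a head and three pebbles $0,1,2$ on $\mathbb Z$. A transition is a tuple $(q,V,C,e,q')$ with $C\subseteq V\subseteq\{0,1,2\}$ and $e\in\{-1,0,1\}$. It is enabled in state $q$ if $V$ is exactly the set of pebbles at the head. It moves the head and the pebbles in $C$ by $e$, and enters state $q'$.

Initially, the head and all pebbles are at $0$, and the state is $q_0$. A run is *accepting* if it ends with the distinguished transition $\tau_f=(q_f,\{0,1,2\},\emptyset,0,q_f)$, where $q_f\ne q_0$.

These automata simulate two-counter machines in the standard way. Pebble $0$ stays at the origin, and the positions of the other two pebbles are the counter values. Between instructions, the head is at the origin, where it can perform zero tests. To change a counter, it walks right to the corresponding pebble, moves it one step, and returns to pebble $0$. Hence the existence of an accepting run is $\Sigma_1^0$-hard.

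*Step 2: the sentence.* Given an automaton, we assert the existence of four tracks with a common first cell.

The *head track* has the transitions as labels. Here $\tau\to\tau'$ means that $\tau'$ starts in the state entered by $\tau$, and $v(\tau)$ is the move of the head. Each *pebble track* has labels $-1,0,1$, with $v$ the identity and with all successions allowed.

Let $H_\tau$ be the set of cells of colour $0$ and label $\tau$ on the head track. Define $P^i_e$ likewise for the track of pebble $i$, and let $P^i=\bigcup_eP^i_e$. We require:

- **(a)** The first cell belongs to $H_\tau$ for some $\tau$ starting in $q_0$, and $H_{\tau_f}\ne\emptyset$.
- **(b)** For each $\tau=(q,V,C,e,q')$, we have $H_\tau\subseteq P^i_e$ if $i\in C$, $H_\tau\subseteq P^i_0$ if $i\in V\setminus C$, and $H_\tau\cap P^i=\emptyset$ if $i\notin V$.
- **(c)** For each pebble $i$, we have $P^i_{-1}\cup P^i_1\subseteq\bigcup_\tau H_\tau$.

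These conditions are quantifier-free. By Lemma 8, we obtain a $\Sigma_2$-sentence.

*Step 3: correctness.* Suppose $\tau_0,\dots,\tau_T$ is an accepting run. Label the head track with these transitions and each pebble track with the moves of its pebble. Draw all four ribbons from the cell $(8T,0)$ for $8T$ steps, using $(0,1)$ for $+$ and $(-1,0)$ for $-$. They stay inside $\mathbb N^2$, and (a)–(c) hold by (3).

Conversely, suppose four tracks satisfy the conditions. Let $\tau_0,\tau_1,\dots$ be the head labels, and choose $T$ with $\tau_T=\tau_f$. Since $q_0\ne q_f$, we have $T>0$. By (b), cell $c_{8T}$ of the head track lies on all four tracks. Comparing its content with that of the common first cell shows that all tracks have the same direction and at least $8T$ steps. Thus (3) applies.

We show by induction on $t\le T$ that $\tau_0,\dots,\tau_{t-1}$ is a run that leaves the head and the pebbles at the positions of their tracks at time $t$. This is clear for $t=0$.

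Assume it holds for $t$. By (a) and the definition of $\to$, the transition $\tau_t$ starts in the current state. By (b) and (3), its set $V$ consists exactly of the pebbles at the head. So $\tau_t$ is enabled, and by (b) it moves these pebbles according to their labels. All other pebbles have label $0$ by (c). This completes the induction and also shows that $\tau_T$ is enabled. Hence the automaton has an accepting run. ∎

## 6 The $\Sigma_3$-theory

We return to the order and determine its expressive power from the third level on.

**Theorem 10.** *Let $n,k\ge1$ and $R\subseteq Y^k$.*

1. *$R$ is $\Sigma_{n+2}$-definable in $\mathcal P^c$ if and only if $R\in\Sigma_n^0$.*
2. *$R$ is $\Sigma_{n+2}$-definable in $\mathcal P$ if and only if $R\in\Sigma_n^0$ and $R$ is invariant under simultaneous conjugation of its arguments.*
3. *For every $d\ge2$, the $\Sigma_{n+2}$-theories of $\mathcal P_d$ and $\mathcal P_d^c$ are $\Sigma_n^0$-complete.*

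The proof uses an intermediate language. A *row condition* is a statement $\forall t,i\in\mathbb N\colon\psi$, where $\psi$ is a Boolean combination of equations
$$x(a)=y(b),\qquad x(a)=y(b)+1,\qquad x(a)=0.$$
Here $x,y$ are diagram variables and $a,b\in\{0,1,t,t+1,i\}$. We represent numbers by the diagrams
$$\mathrm{col}_i={\downarrow}\{(i+1,0)\}\qquad\text{and}\qquad\mathrm{row}_j={\downarrow}\{(0,j+1)\}.$$
In particular, $\mathrm{col}_0$ and $\mathrm{row}_0$ are the two diagrams with two cells. We first derive the theorem from Propositions 11 and 12, whose proofs follow.

*Proof of Theorem 10.* A $\Sigma_{n+2}$-formula consists of $n$ quantifier blocks followed by a $\Sigma_2$- or $\Pi_2$-formula. By Theorem 5, the truth of the latter on given diagrams is uniformly decidable. This gives all upper bounds. Invariance is necessary in (2) because conjugation is an automorphism.

By Propositions 11 and 12, every $\Sigma_1^0$-relation has a $\Sigma_3$-definition whose only constants are $\mathrm{col}_0$ and $\mathrm{row}_0$. A $\Sigma_{n+1}^0$-relation can be written as $\exists y\,\neg R'(\bar x,y)$ with $R'\in\Sigma_n^0$, where the diagram $y$ represents the number $|y|$. Induction gives (1), using only these two constants.

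For (2), let $\varphi(\bar x,\mathrm{col}_0,\mathrm{row}_0)$ define an invariant relation $R$. Exchanging the two constants defines the conjugate relation, which is again $R$. Therefore
$$\exists u,v\colon\mathrm{frame}(u,v)\land\varphi(\bar x,u,v)$$
defines $R$ without constants.

For (3), let $A\subseteq\mathbb N$ be $\Sigma_n^0$-complete. By (2), some $\Sigma_{n+2}$-formula $\varphi$ defines $\{x\mid |x|\in A\}$ in $\mathcal P$. Then $m\in A$ if and only if $\mathcal P$ satisfies
$$\exists x_0,\dots,x_m\colon(\forall y\colon x_0\subseteq y)\ \land\ x_0\lessdot\dots\lessdot x_m\ \land\ \varphi(x_m).$$
Lemma 1 extends this lower bound to all $d\ge2$. ∎

**Proposition 11.** *Every row condition is equivalent to a $\Pi_2$-formula over $(Y,\subseteq,\mathrm{col}_0,\mathrm{row}_0)$.*

*Proof.* A diagram has the form $\mathrm{col}_i$ exactly if it contains $\mathrm{col}_0$ but not $\mathrm{row}_0$. The diagrams $\mathrm{row}_j$ have a symmetric description. On both families, $\lessdot$ is the successor relation.

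A diagram contains neither $\mathrm{col}_i$ nor $\mathrm{row}_j$ exactly if it lies inside the rectangle ${\downarrow}\{(i,j)\}$. Hence the $\Pi_1$-formula
$$\mathrm{cell}(u,v,x)=\forall y\,\bigl((u\not\subseteq y\land v\not\subseteq y)\to y\subseteq x\bigr)$$
holds for $(\mathrm{col}_i,\mathrm{row}_j,x)$ exactly if $j<x(i)$. For the same arguments, the $\Sigma_2$-formula
$$\mathrm{val}(u,v,x)=\neg\mathrm{cell}(u,v,x)\land\Bigl(v=\mathrm{row}_0\lor\exists v'\bigl(\mathrm{row}_0\subseteq v'\lessdot v\land\mathrm{cell}(u,v',x)\bigr)\Bigr)$$
therefore says that $x(i)=j$.

Given $\forall t,i\colon\psi$, introduce a variable $u_a$ for each of the five index terms $a$. Also introduce a variable $v_{x,a}$ for each expression $x(a)$ in $\psi$. Let $\theta$ state that

- each $u_a$ is one of $\mathrm{col}_0,\mathrm{col}_1,\dots$, and each $v_{x,a}$ is one of $\mathrm{row}_0,\mathrm{row}_1,\dots$;
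- $u_0=\mathrm{col}_0$, $u_0\lessdot u_1$ and $u_t\lessdot u_{t+1}$;
- $\mathrm{val}(u_a,v_{x,a},x)$ holds for each expression $x(a)$.

Obtain $\psi'$ from $\psi$ by replacing its three kinds of equations with $v_{x,a}=v_{y,b}$, $v_{y,b}\lessdot v_{x,a}$ and $v_{x,a}=\mathrm{row}_0$, respectively.

The row condition is equivalent to $\forall\bar u,\bar v\,(\theta\to\psi')$. This formula is $\Pi_2$, since $\theta$ is $\Sigma_2$ and $\psi'$ is a Boolean combination of $\Pi_1$-formulas. ∎

**Proposition 12.** *For every recursively enumerable $R\subseteq Y^k$, there is a row condition $\rho$ with $R=\{\bar x\mid\exists\bar z\colon\rho(\bar x,\bar z)\}$.*

*Proof.* We use deterministic programs with two counters and with two registers $i_l,j_l$ for each input $x_l$. Initially, the counters and all $i_l$ are zero, and $j_l=x_l(0)$. Besides the usual counter instructions, a program may increment $i_l$, decrement a positive $j_l$, test $j_l=0$, and test $j_l=x_l(i_l)$.

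Such a program can read $x_l$ as follows. While $j_l\ne0$, it increments $i_l$ and then decrements $j_l$ as long as $j_l\ne x_l(i_l)$. Writing $\mathsf a$ for an increment and $\mathsf b$ for a decrement, this produces the finite word
$$\mathsf a\,\mathsf b^{x_l(0)-x_l(1)}\,\mathsf a\,\mathsf b^{x_l(1)-x_l(2)}\cdots,$$
from which $x_l$ is computable. The program can feed these words, with separators, to a two-counter machine one letter at a time. Hence some program halts exactly on $R$. Let $q_0$ be its initial line and $q_f$ its halting line.

The tuple $\bar z$ consists of a diagram $s$, a diagram $g_q$ for each program line $q$, and the *data diagrams*. These are $p_\gamma,m_\gamma$ for each counter $\gamma$, and $I_l,J_l$ for each input. We call line $q$ *active at time $t$* if $g_q(t)\ne g_q(t+1)$. The values at time $t$ will be represented by
$$\gamma=m_\gamma(t)-p_\gamma(t),\qquad i_l=s(0)-I_l(t),\qquad j_l=J_l(t).\tag{4}$$
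Accordingly, we say that incrementing $\gamma$ *lowers* $p_\gamma$, decrementing $\gamma$ lowers $m_\gamma$, incrementing $i_l$ lowers $I_l$, and decrementing $j_l$ lowers $J_l$. A test lowers nothing.

The row condition $\rho$ requires the following for all $t$ and $i$.

1. Either $s(t)=0$ or $s(t)=s(t+1)+1$.
2. Line $q_0$ is active at time $0$. Moreover, $p_\gamma(0)=m_\gamma(0)$, $I_l(0)=s(0)$ and $J_l(0)=x_l(0)$ for all $\gamma$ and $l$.
3. If $q\ne q_f$ is active at time $t$, then a data diagram $z$ satisfies $z(t)=z(t+1)+1$ if $q$ lowers it, and $z(t)=z(t+1)$ otherwise.
4. If $q\ne q_f$ is active at time $t$, then the appropriate successor line is active at time $t+1$. The outcomes of the tests $\gamma=0$ and $j_l=0$ are given by $p_\gamma(t)=m_\gamma(t)$ and $J_l(t)=0$. For the test $j_l=x_l(i_l)$, the requirement is imposed only if $s(i)=I_l(t)$, and the outcome is given by $J_l(t)=x_l(i)$.

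Suppose $\rho(\bar x,\bar z)$ holds. By condition 1, $s(i)=s(0)-i$ for $i\le s(0)$. We claim that, at every time $t$ reached by the computation on $\bar x$, the current line is active and the current values satisfy (4).

Condition 2 gives the claim for $t=0$, and conditions 3 and 4 give the inductive step. For a test $j_l=x_l(i_l)$, note that $I_l(t)\ge0$ implies $i_l\le s(0)$. Thus $s(i_l)=I_l(t)$, and condition 4 applies with $i=i_l$. Since the diagrams $g_q$ are finite, only finitely many times have an active line. So the program halts, and $\bar x\in R$.

Conversely, suppose the program reaches $q_f$ at time $T-1$. Put $s(t)=\max(T-t,0)$. Let $g_q(t)$ be the number of times $t'$ with $t\le t'<T$ at which the current line is $q$.

Start $p_\gamma$, $m_\gamma$ and $I_l$ with the value $T$, and $J_l$ with the value $x_l(0)$. Up to time $T-1$, lower them as the computation prescribes. From time $T$ on, set them to zero. All these sequences are diagrams.

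For $t<T$, we have $I_l(t)\ge T-t>0$. Hence the current value of $i_l$ is the only solution $i$ of $s(i)=I_l(t)$. All four conditions now hold by construction. ∎

This finishes the proof of Theorem 10.

## Open questions

Theorem 10 describes the relations definable in the order. For the lattice signature, we determined only the complexity of the first two levels. Does every recursively enumerable relation on $Y$ have a $\Sigma_2$-definition using union, intersection and constants? Our ribbons have straight segments of bounded length, so they cannot directly follow the boundary of an arbitrary input diagram.

We also placed no bound on the number of variables, and it would be interesting to find the border of decidability for that parameter. Finally, the Young–Fibonacci lattice has an undecidable first-order theory [Evt24]. We do not know whether Theorems 3 and 5 have analogues for it.
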